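\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{{\bf E}}
\newcommand{\cala}{{\cal A}}
\newcommand{\calq}{{\cal Q}}

\title{Asymptotically good edge correspondence colourings\\ in one pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Molloy and Postle that the edge correspondence number of a simple graph of maximum degree $\D$ is $\D+o(\D)$. The proof colours the edges one at a time, and bounds the error term by $O(\D^{8/9})$.
\end{abstract}

\section{Introduction}

In an ordinary graph colouring, the only thing two neighbours may not do is take the same colour. Correspondence colouring, introduced by Dvo\v{r}\'ak and Postle~\cite{dp}, lets each pair of neighbours have its own matching of forbidden pairs of colours. It contains list colouring as a special case, and it is often harder to work with because a colour no longer has a meaning across the whole graph.

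A central result on list colouring is Kahn's theorem~\cite{jk} that the edges of a simple graph of maximum degree $\D$ can be coloured from any lists of size $\D+o(\D)$. Molloy and Reed~\cite{mr} reduced the error term to $\sqrt{\D}\,{\rm poly}(\log\D)$. For correspondence colouring, Bernshteyn and Kostochka~\cite{bk} showed that a $\D$-regular graph with $\D\geq2$ needs at least $\D+1$ colours on its edges, and Molloy and Postle~\cite{mp} showed that $\D+o(\D)$ colours always suffice. Their theorem has since been generalized by Bonamy, Delcourt, Lang and Postle~\cite{bdlp} and by Kelly, K\"uhn and Osthus~\cite{kko}.

All three proofs of that theorem use the nibble method. They colour a small fraction of the edges at random, control the effect with a form of Talagrand's Inequality and the Lov\'asz Local Lemma, follow a recursion through many such rounds, and colour the leftover edges by a separate argument. Here we give a proof with none of these stages.

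The formal definitions are as follows. Let $G$ be a finite simple graph and let $\calq=\{1,\ldots,q\}$. An {\em edge correspondence} specifies, for every two incident edges $e,f$, a partial matching $M_{e,f}\subseteq\calq\times\calq$, with $M_{f,e}$ the reverse of $M_{e,f}$. A map $\sigma:E(G)\to\calq$ is an {\em edge correspondence colouring} if $(\sigma(e),\sigma(f))\notin M_{e,f}$ whenever $e,f$ are incident. The {\em edge correspondence number} $\chi'_{DP}(G)$ is the least $q$ for which every edge correspondence has such a colouring.

\begin{theorem}\label{mt}
Every simple graph $G$ of maximum degree $\D$ satisfies $\chi'_{DP}(G)=\D+o(\D)$. More precisely, $\D\leq\chi'_{DP}(G)\leq\D+O(\D^{8/9})$.
\end{theorem}

\noindent{\bf Remark:} The first sentence is the theorem of~\cite{mp}. The explicit error term costs no extra work, although it is weaker than the one known for list colouring.

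\medskip

We go through the edges once, in any order. Each edge keeps a weight for each colour, and on its turn it picks a colour with probability proportional to the weights. Its neighbours then set the weight of the conflicting colour to zero, and raise their other weights so that every expectation is preserved. Two incident edges therefore never conflict, and the only danger is that some edge runs out of weight.

To rule this out we follow two kinds of sums of weights, both of them martingales. If these sums have not moved far, then all weights are small. If all weights are small, then each sum is very unlikely to move far. It remains to control all the sums at once. The usual Local Lemma does not apply, since the colour of an edge can depend on choices made arbitrarily far away. However, each {\em step} changes only the nearby sums, and a version of the Local Lemma with a half-page proof needs nothing more.

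\section{Preliminaries}

\subsection{Setup}\label{ssetup}

The lower bound in Theorem~\ref{mt} holds because the edges at a vertex of degree $\D$ need different colours when every $M_{e,f}$ is the identity. For the upper bound we may take $\D$ to be large. Set
\[\e=\D^{-1/9},\qquad q=\lceil(1+5\e)\D\rceil,\qquad D=(1+\e)\D,\qquad C=(2/\e)^2 .\]
For large $\D$ we have $\e\leq\frac1{10}$, $q\leq2\D$ and $C\leq\e\D$. We are given an edge correspondence on $q$ colours, and must find a colouring.

Forbidding more pairs only makes this harder, so we extend each $M_{e,f}$ to a perfect matching. We write $\pi_{ef}(c)$ for the colour of $f$ that is matched to the colour $c$ of $e$. Thus $\pi_{ef}$ is a permutation of $\calq$ with inverse $\pi_{fe}$.

Fix any ordering $e_1<\cdots<e_n$ of the edges. If exactly $i$ edges at the vertex $v\in e$ come before $e$, define
\[\rho(e,v)=\frac{D}{D-i}.\]
Since $0\leq i<\D$, we have
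\begin{equation}\label{erho}
(1+\e)\rho(e,v)\leq\frac{(1+\e)^2}{\e}\leq\frac2\e,
\qquad
\sum_{f\ni v,\ f<e}\rho(f,v)\leq\int_0^i\frac{D\,ds}{D-s}=D\ln\rho(e,v).
\end{equation}

\subsection{Probabilistic tools}

We need one tool, which we prove in the appendix. One should think of $\Phi_a(t)$ as an upper bound, after $t$ steps, on the probability of a bad event $a$.

\begin{lemma}[Martingale Local Lemma]\label{lmll}
Let $K_1,\ldots,K_n$ be subsets of a finite set $\cala$, such that each $a\in\cala$ shares a set $K_t$ with at most $d$ other elements, where $d\geq1$. Consider a random process of up to $n$ steps, each with finitely many outcomes, whose first $t$ steps determine numbers $\Phi_a(t)\geq0$ for $a\in\cala$. Suppose that $\Phi_a(0)\leq\frac1{4d}$ for all $a$. Suppose also that, for every $t\leq n$ and every outcome of the first $t-1$ steps with all $\Phi_a(t-1)<1$, step $t$ can be carried out and, conditional on that outcome:
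\begin{enumerate}
\item[(i)] $\Phi_a(t)=\Phi_a(t-1)$ for all $a\notin K_t$; and
\item[(ii)] $\ex[\Phi_a(t)]\leq\Phi_a(t-1)$ for all $a\in K_t$.
\end{enumerate}
Then with positive probability all $n$ steps are carried out and $\Phi_a(t)<1$ for all $a,t$.
\end{lemma}

\subsection{Adapting previous work}

Our weight update is the one used by Blikstad, Svensson, Vintan and Wajc~\cite{bsvw1,bsvw2} for online edge colouring; rescaling the surviving colours to preserve expectations goes back at least to Johansson~\cite{aj}. The online algorithms cap the weights and send the edges that fail to a reserve palette, and they need $\D$ to grow with the number of vertices. The same is true of the derandomization by local potential functions due to Blikstad, Maus and de Vos~\cite{bmv}. We use neither a cap nor a reserve palette. The latter matters because, as noted in~\cite{mp}, reserving colours is an obstacle in the correspondence setting.

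From~\cite{jk,mr,mp} we take the idea of treating the two ends of an edge separately. Our sums $L(e)$ and $T(e,v,c)$ are weighted relatives of the parameters with those names in~\cite{mp}. Section~\ref{sconc} is the usual exponential moment estimate, as in Freedman~\cite{df}.

The proof of Lemma~\ref{lmll} uses the polynomial that Shearer~\cite{js} and Scott and Sokal~\cite{ss} associated with the Local Lemma~\cite{el}. Harvey, Srivastava and Vondr\'ak~\cite{hsv} used this polynomial as a pessimistic estimator, in order to fix independent variables one at a time. Lemma~\ref{lmll} applies their idea to supermartingales. We have not seen it stated in this form, or used in place of the nibble.

\section{A random colouring procedure}\label{srcp}

Each edge $e=uv$ has, for each colour $c$, one {\em weight} at each end: $w(e,u,c)$ and $w(e,v,c)$. We write
\[w(e,c)=w(e,u,c)\,w(e,v,c),\qquad L(e)=\sum_{c\in\calq}w(e,c),\qquad p_e(c)=\frac{w(e,c)}{L(e)}.\]

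\begin{enumerate}
\item Set every weight to 1.
\item For $g=e_1,\ldots,e_n$ in turn:
\begin{enumerate}
\item Choose $\sigma(g)$ at random from the distribution $p_g$.
\item For each edge $f>g$ that meets $g$, say at $x$, and each colour $\gamma$, multiply $w(f,x,\pi_{gf}(\gamma))$ by
\[\xi_\gamma=\begin{cases}0&\mbox{if }\sigma(g)=\gamma,\\ 1/(1-p_g(\gamma))&\mbox{otherwise.}\end{cases}\]
\end{enumerate}
\end{enumerate}

The step for $g$ can be carried out provided that $L(g)>0$ and every $p_g(\gamma)<1$. A colour that conflicts with an earlier choice has weight zero and is never chosen. So if all $n$ steps are carried out then $\sigma$ is an edge correspondence colouring. Note that the weights of an edge never change once it is coloured.

After $i$ edges at $v$ have been coloured, about $D-i$ out of $D$ colours should survive at $v$. So we expect $w(e,v,c)$ to stay below roughly $\rho(e,v)$. Its growth depends on the weights at the {\em far} ends of the earlier edges at $v$, and we measure those by
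\[T(e,v,c)=\sum_{f=vx,\ f<e}\rho(f,v)\,w(f,x,\pi_{ef}(c)).\]
We call $L(e)$ and the $T(e,v,c)$, for $v\in e$ and $c\in\calq$, the {\em tracked sums} of $e$. Initially $L(e)=q$, and $T(e,v,c)\leq D\ln\rho(e,v)$ by~(\ref{erho}).

\begin{definition}
The {\em loss} $\delta(X)$ of a tracked sum $X$ is its initial value minus its current value if $X=L(e)$, and its current value minus its initial value if $X=T(e,v,c)$. The current state is {\em good} if every tracked sum has loss at most $\e\D$.
\end{definition}

\begin{lemma}\label{lsmall}
In a good state, for every edge $e$, endpoint $v$ of $e$ and colour $c$:
\begin{enumerate}
\item[(a)] $w(e,v,c)\leq(1+\e)\rho(e,v)$; and
\item[(b)] $L(e)-w(e,c)\geq(1+\e)D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the position of $e$ in the ordering. Let $f=vx<e$ be an edge that has already been coloured, and let $c'=\pi_{ef}(c)$. By (a) and (b) for $f$, the step for $f$ multiplied $w(e,v,c)$ by at most
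\[\frac1{1-p_f(c')}=1+\frac{w(f,v,c')\,w(f,x,c')}{L(f)-w(f,c')}\leq\exp\left(\frac{\rho(f,v)\,w(f,x,c')}{D}\right).\]
No other step has changed $w(e,v,c)$. Since all terms of $T(e,v,c)$ are nonnegative and the state is good,
\[w(e,v,c)\leq\exp\left(\frac{T(e,v,c)}{D}\right)\leq\rho(e,v)\exp\left(\frac{\e}{1+\e}\right)\leq(1+\e)\rho(e,v).\]
This is (a). Applying it at both ends of $e$ and using~(\ref{erho}) gives $w(e,c)\leq C\leq\e\D$. Hence $L(e)-w(e,c)\geq q-2\e\D\geq(1+3\e)\D\geq(1+\e)D$, which is (b).
\end{proof}

So in a good state the next step can be carried out, and by~(\ref{erho}):
\begin{equation}\label{esmall}
\mbox{every term of every tracked sum is at most }C,\quad\mbox{and}\quad\frac{p_e(c)}{1-p_e(c)}\leq\frac C\D\mbox{ for all }e,c.
\end{equation}

Say that a term of a tracked sum is {\em exposed} to the edge $g$ if it has a factor $w(f,x,c)$ with $g<f$ and $x\in g$. Let $m(X,g)$ be the number of terms of $X$ that are exposed to $g$. This number does not depend on the random choices. The next observation is where it matters that $G$ is simple.

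\begin{observation}\label{oexp}
Let $X$ be a tracked sum of $e$.
\begin{enumerate}
\item[(a)] The step for $g$ multiplies each term of $X$ exposed to $g$ by a single factor $\xi_\gamma$, and leaves the other terms unchanged. Each $\gamma$ is used for at most two terms.
\item[(b)] $\sum_g m(X,g)\leq4\D^2$.
\item[(c)] If $m(X,g)>0$ then $g$ is within distance two of $e$ in the line graph of $G$.
\end{enumerate}
\end{observation}

\begin{proof}
An edge $g<e$ contains at most one end of $e$. If it contains one, then the term $w(e,c)$ of $L(e)$ is multiplied by $\xi_\gamma$ with $\gamma=\pi_{eg}(c)$, and different colours $c$ give different $\gamma$. Each term of $T(e,v,c)$ contains only one weight, and the term for $f=vx$ is exposed to $g$ only if $x\in g$, which happens for at most two edges $f$. This proves (a) and (c). For (b), $X$ has at most $2\D$ terms and each is exposed to at most $2\D$ edges.
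\end{proof}

In Section~\ref{sconc} we bound the effect of a single step:

\begin{lemma}\label{lstep}
Suppose that the state is good and that $g$ is the next edge to be coloured. Let $X$ be a tracked sum, with loss $\delta$ before this step and $\delta'$ after it. Then for $0\leq\lambda\leq\frac1{4C}$,
\[\ex\left[\exp(\lambda(\delta'-\delta))\right]\leq\exp\left(\frac{4\lambda^2C^3}{\D}\,m(X,g)\right).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{mt}]
We apply Lemma~\ref{lmll}, with $\cala$ the set of tracked sums and $K_t=\{X:m(X,e_t)>0\}$. Each edge has $1+2q\leq5\D$ tracked sums. By Observation~\ref{oexp}(c), two sums in a common $K_t$ belong to edges within distance four in the line graph. So we can take $d=(2\D)^4\times5\D=80\D^5$.

Let $\lambda=\e/(32C^3)$, let $\delta_t(X)$ be the loss of $X$ after $t$ steps, and define
\[\Phi_X(t)=\exp\left(\lambda(\delta_t(X)-\e\D)+\frac{4\lambda^2C^3}{\D}\sum_{s>t}m(X,e_s)\right).\]
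By Observation~\ref{oexp}(b), for large $\D$,
\[\Phi_X(0)\leq\exp\left(-\lambda\e\D+16\lambda^2C^3\D\right)=\exp\left(-\frac{\e^2\D}{64C^3}\right)=\exp\left(-2^{-12}\D^{1/9}\right)\leq\frac1{4d}.\]
If $\Phi_X(t-1)<1$ for every $X$, then every loss is less than $\e\D$. So the state is good and step $t$ can be carried out. Condition (i) then holds by Observation~\ref{oexp}(a), and condition (ii) is Lemma~\ref{lstep}. Therefore all $n$ steps are carried out with positive probability, and $\chi'_{DP}(G)\leq q=\lceil\D+5\D^{8/9}\rceil$.
\end{proof}

\section{Concentration}\label{sconc}

\begin{proof}[Proof of Lemma~\ref{lstep}]
Write $p=p_g$ and $m=m(X,g)$. Let $b_\gamma$ be the total, before the step, of those terms of $X$ that are about to be multiplied by $\xi_\gamma$. By~(\ref{esmall}) and Observation~\ref{oexp}(a), we have $0\leq b_\gamma\leq2C$ and $\sum_\gamma b_\gamma\leq mC$. Define the random variable
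\[Y=\frac{b_{\sigma(g)}}{1-p(\sigma(g))}.\]
By~(\ref{esmall}), $1/(1-p(\gamma))\leq1+C/\D\leq2$ for every $\gamma$, and so
\[0\leq Y\leq4C,\qquad\ex[Y]=\sum_\gamma b_\gamma\frac{p(\gamma)}{1-p(\gamma)}\leq\frac{mC^2}{\D}.\]
The step changes $X$ by
\[\sum_\gamma b_\gamma(\xi_\gamma-1)=\sum_\gamma b_\gamma\left(\frac1{1-p(\gamma)}-1\right)-Y=\ex[Y]-Y.\]
Hence $z=\lambda(\delta'-\delta)=\pm\lambda(Y-\ex[Y])$ has mean zero and satisfies $|z|\leq1$. In this range $\exp(z)\leq1+z+z^2$, so
\[\ex[\exp(z)]\leq1+\lambda^2\,\ex[Y^2]\leq1+4\lambda^2C\,\ex[Y]\leq\exp\left(\frac{4\lambda^2C^3m}{\D}\right).\qedhere\]
\end{proof}

\section{Hypergraphs}

Molloy and Postle also extend their theorem to $k$-uniform hypergraphs that are {\em linear}, meaning that two edges share at most one vertex. Our proof covers this case too, with the following changes.

Take $\e=\D^{-1/(3k+3)}$ and $C=(2/\e)^k$; we still have $C\leq\e\D$ for large $\D$. An edge now has a weight for each colour at each of its $k$ vertices, and
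\[w(e,c)=\prod_{v\in e}w(e,v,c),\qquad T(e,v,c)=\sum_{f\ni v,\ f<e}\rho(f,v)\prod_{x\in f\setminus\{v\}}w(f,x,\pi_{ef}(c)).\]
The procedure is the same. So are Lemma~\ref{lsmall} and~(\ref{esmall}), with the product over $x\in f\setminus\{v\}$ in place of $w(f,x,c')$ in the proof.

In Observation~\ref{oexp}(a), linearity again ensures that a step changes at most one factor of each term, and that each $\gamma$ is used for at most one term of $L(e)$. No term of $T(e,v,c)$ is exposed to an edge containing $v$. At most $k$ terms are exposed to any other edge $g$, since each vertex of $g$ lies in at most one edge with $v$. So ``two'' becomes $k$ in (a), the bound in (b) becomes $2k\D^2$, and (c) is unchanged.

In Lemma~\ref{lstep} we now have $Y\leq2kC$, so for $0\leq\lambda\leq\frac1{2kC}$ the bound is $\exp(2k\lambda^2C^3m(X,g)/\D)$. Replace $4$ by $2k$ in the definition of $\Phi_X$, and take $\lambda=\e/(8k^2C^3)$ and $d=(k\D)^4(1+kq)$. Then for large $\D$,
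\[\Phi_X(0)\leq\exp\left(-\frac{\e^2\D}{16k^2C^3}\right)=\exp\left(-\frac{\D^{1/(3k+3)}}{16k^2\,8^k}\right)\leq\frac1{4d},\]
and Lemma~\ref{lmll} gives:

\begin{theorem}
For each fixed $k\geq2$, every linear $k$-uniform hypergraph $H$ of maximum degree $\D$ satisfies $\D\leq\chi'_{DP}(H)\leq\D+O(\D^{1-1/(3k+3)})$.
\end{theorem}

\section*{Appendix: The Martingale Local Lemma}

Here we prove Lemma~\ref{lmll}. Form a graph on $\cala$ by making each $K_t$ a clique. It has maximum degree at most $d$. Let $N[a]$ consist of $a$ and its neighbours. For $x\in[0,\infty)^{\cala}$ and $S\subseteq\cala$, define
\[Z_S(x)=\sum_{\substack{I\subseteq S\\ I\ {\rm independent}}}\ \prod_{a\in I}(-x_a),\]
so that $Z_\emptyset=1$. An independent set has at most one element in a clique, so for every clique $K\subseteq S$,
\begin{equation}\label{erec}
Z_S(x)=Z_{S\setminus K}(x)-\sum_{a\in K}x_a\,Z_{S\setminus N[a]}(x).
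\end{equation}
Call $x$ {\em safe} if $Z_S(x)>0$ for every $S\subseteq\cala$. Since $Z_{\{a\}}(x)=1-x_a$, all coordinates of a safe vector are less than 1. So it is enough to show that $\Phi(0)$ is safe, and that whenever $\Phi(t-1)$ is safe, step $t$ makes $\Phi(t)$ safe with positive probability. These are the next two claims. The first is the standard induction behind the Local Lemma (see~\cite{ss}).

\begin{claim}
If $x_a\leq\frac1{4d}$ for all $a$, then $x$ is safe.
\end{claim}

\begin{proof}
We show by induction on $|S|$ that $Z_S\geq(1-\frac1{2d})Z_{S\setminus\{a\}}>0$ for all $a\in S$. The set $S\setminus N[a]$ is obtained from $S\setminus\{a\}$ by deleting at most $d$ elements, so by induction
\[Z_{S\setminus\{a\}}\geq\left(1-\tfrac1{2d}\right)^dZ_{S\setminus N[a]}\geq\tfrac12Z_{S\setminus N[a]}>0.\]
Now~(\ref{erec}) with $K=\{a\}$ gives $Z_S\geq(1-2x_a)Z_{S\setminus\{a\}}$, as required.
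\end{proof}

\begin{claim}
Let $x$ be safe and let $K$ be a clique. Let $y\in[0,\infty)^{\cala}$ be random, with $y_a=x_a$ for $a\notin K$ and $\ex[y_a]\leq x_a$ for $a\in K$. Then $y$ is safe with positive probability.
\end{claim}

\begin{proof}
Take $S=\cala$ in~(\ref{erec}). The sets $\cala\setminus K$ and $\cala\setminus N[a]$, for $a\in K$, are disjoint from $K$. So on vectors that agree with $x$ outside $K$, the function $Z_\cala$ is affine, and its coefficients $-Z_{\cala\setminus N[a]}(x)$ are negative. Hence $\ex[Z_\cala(y)]\geq Z_\cala(x)>0$, and with positive probability $Z_\cala(y)>0$.

Fix such a $y$. Then $Z_\cala$ is positive on the whole segment from $x$ to $y$. Suppose that $y$ is not safe, and let $z$ be the first unsafe point on that segment. By continuity, $Z_S(z)\geq0$ for every $S$, with equality for some $S$. By~(\ref{erec}) for one-element cliques, adding an element to a set cannot increase its value at $z$. Thus $Z_\cala(z)\leq0$, a contradiction.
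\end{proof}

\end{document}
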